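\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{prob}[thm]{Problem}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Divisorially essential divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We show that a divisor can appear on every divisorial resolution of a
variety without being essential in the sense of Nash. This settles a
question left open by Ishii and Koll\'ar. We also find the smallest
dimension in which this happens, both for arbitrary singularities
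and for terminal ones.

\begin{defn}[Resolutions]\label{res.defn}
All varieties are irreducible, over an algebraically closed field of
characteristic 0. A {\it partial resolution} of $X$ is a proper birational
morphism of varieties $g:Y\to X$ which is an isomorphism over
$X\setminus\sing X$. We write
$$
W_Y:=g^{-1}(\sing X),
$$
with its reduced structure. If $Y$ is smooth, then $g$ is a
{\it resolution}. A resolution is {\it divisorial} if every irreducible
component of $W_Y$ has codimension 1.
\end{defn}

\begin{defn}[Essential divisors]\label{ess.defn}
A {\it divisor over} $X$ is a prime divisor $E$ on a normal variety that maps
birationally to $X$. Two of these are identified if they give the same
valuation $v_E$. Assume that the center of $E$ on $X$ lies in $\sing X$.
Following \cite[Sec.~2]{IK}, we say that $E$ is
\begin{enumerate}
\item {\it essential} if, for every resolution $Y\to X$, its center on $Y$
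is an irreducible component of $W_Y$;
\item {\it divisorially essential} if, for every divisorial resolution
$Y\to X$, its center on $Y$ is a divisor.
\end{enumerate}
\end{defn}

The first notion comes from the work of Nash, who proved that the irreducible
components of the space of arcs through $\sing X$ inject into the set of
essential divisors; see \cite{Nash} and \cite[Sec.~2]{IK}. In particular, a
singular variety has at least one essential divisor.

Every essential divisor is divisorially essential. The converse holds for
surfaces. It also holds for $\Q$-factorial varieties, since all their
resolutions are divisorial \cite[2.63]{KM}. Ishii and Koll\'ar proved it for
toric varieties, where related results had been obtained in \cite{BGS}, and
left open whether the two notions ever differ. As far as we know, the
question has remained open since. They differ already for double points.

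\begin{thm}\label{hyp.thm}
Let $\phi(u,w)$ be an irreducible polynomial such that the curve
$(\phi=0)\subset\A^2$ has $m$ singular points. Then
$$
X:=\bigl(xy=z^2+z\,\phi(u,w)\bigr)\subset\A^5
$$
is a terminal 4-fold with exactly one essential divisor and exactly $m+1$
divisorially essential divisors.
\end{thm}

Every $m\geq 1$ occurs, as shown by $\phi=w^2-\prod_{i=1}^m(u-i)^3$.
These 4-folds are singular along a curve, but there are also isolated
examples in every dimension $\geq 3$.

\begin{thm}\label{isol.thm}
For every $n\geq 3$ there is a normal affine variety $X$ of dimension $n$,
with a single singular point, that has a divisorially essential divisor
which is not essential. More precisely, the following hold.
\begin{enumerate}
\item For every irreducible curve in $\PP^2$ with $m\geq 1$ singular points,
there is such a 3-fold with exactly one essential divisor and exactly $m+1$
divisorially essential divisors.
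\item For $n=4$ the singularity can be chosen rational.
\item For $n\geq 5$ it can be chosen terminal and Gorenstein.
\end{enumerate}
\end{thm}

In the other direction, there are no examples among 3-folds that are
terminal, have rational singularities, or are normal hypersurfaces. Thus the
dimensions in (\ref{hyp.thm}) and (\ref{isol.thm}.2) are the smallest possible.

\begin{thm}\label{cm.thm}
Over a normal, Cohen--Macaulay 3-fold, every divisorially essential divisor
is essential.
\end{thm}

An isolated complete intersection singularity of dimension $\geq 4$ is
factorial \cite[XI.3.14]{SGA2}. Hence we obtain the following.

\begin{cor}\label{lci.cor}
The two notions agree for varieties with isolated complete intersection
singularities. \qed
\end{cor}

This applies to the isolated hypersurface singularities
used in \cite{IK,dF,JK} as counterexamples to the Nash problem.

The proofs compare all divisorial resolutions with one fixed resolution $Y$.
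In (\ref{nec.prop}) we find necessary conditions on the center in $Y$ of a
divisorially essential divisor. In (\ref{suff.thm}) we prove a converse for
centers of codimension 3. We begin with two standard tools.

\begin{say}[Discrepancies]\label{discr.say}
Let $Z\subsetneq Y$ be an irreducible subvariety such that $Y$ is smooth at
the generic point of $Z$. We denote by $E_Z$ the divisor whose valuation is
$\mult_Z$. It is obtained by blowing up $Z$.

Let $Y$ be smooth, $E$ a divisor over $Y$ with center $Z$, and $a(E,Y)$ its
discrepancy \cite[Sec.~2.3]{KM}. This is an integer with the following
properties.
\begin{enumerate}
\item Let $h:Y'\to Y$ be a birational morphism with $Y'$ smooth. Assume that
$E$ has a center on $Y'$, and let $J$ be the Jacobian determinant of $h$ at
its generic point. Then $a(E,Y)=a(E,Y')+v_E(J)$.
\item $a(E,Y)\geq\codim_YZ-1$, with equality iff $E=E_Z$.
\end{enumerate}
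\end{say}

\begin{say}[Keeping an open set unchanged]\label{keep.say}
Let $Y\to X$ be a partial resolution and $U\subset Y$ a smooth open subset.
\begin{enumerate}
\item There is a resolution $Y_1\to Y\to X$ such that $Y_1\to Y$ is an
isomorphism over $U$.
\item If $W_Y\cap U$ has pure codimension 1, then $Y_1\to X$ can be chosen
divisorial.
\end{enumerate}
The first claim is Hironaka's theorem \cite{Hir}. For the second, blow up the
ideal sheaf of $W_Y$, which is invertible on $U$, and then apply the first.
The preimage of $W_Y$ is then the support of a Cartier divisor.
\end{say}

\begin{prop}\label{nec.prop}
Let $E$ be a divisorially essential divisor over $X$, let $Y\to X$ be any
resolution, and let $Z\subset Y$ be the center of $E$.
\begin{enumerate}
\item If $Z$ is not an irreducible component of $W_Y$, then it lies in an
irreducible component of codimension $\geq 2$. In this case
$\codim_YZ\geq 3$.
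\item There is no irreducible subvariety $Z\subsetneq Z'\subset W_Y$ that is
smooth at the generic point of $Z$.
\item $E=E_Z$.
\end{enumerate}
\end{prop}

Proof. Assume that all irreducible components of $W_Y$ containing $Z$ are
divisors. By (\ref{keep.say}.2), some divisorial resolution is isomorphic to
$Y$ over the generic point of $Z$. So $Z$ is a divisor, and hence an
irreducible component of $W_Y$. This proves (1).

Suppose that (2) fails for some resolution, and choose such a $Y$ with
$a(E,Y)$ minimal. By (1), $\codim_YZ\geq 3$. Cutting $Z'$ with part of a
regular system of parameters of $\OO_{Z,Z'}$, we may assume that
$\dim Z'=\dim Z+1$. Then $\codim_YZ'\geq 2$.

Blow up $Z'$ and apply (\ref{keep.say}.1). We get a resolution $Y_1\to X$
which, over a neighborhood of the generic point of $Z$, is the blow-up of $Y$
along a smooth center. Let $F\subset W_{Y_1}$ be the divisor $E_{Z'}$ and
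$Z_1\subset Y_1$ the center of $E$. Then $Z_1\subset F$, and $F$ is smooth at
the generic point of $Z_1$. Furthermore $Z_1\neq F$, since their images in
$Y$ are different. So (2) fails for $Y_1$ as well. However,
$a(E,Y_1)<a(E,Y)$ by (\ref{discr.say}.1), a contradiction.

Finally, if $E\neq E_Z$, we blow up $Z$ in the same way. The new center of
$E$ is a proper subvariety of the divisor $E_Z$, which is smooth at its
generic point. This contradicts (2). \qed

\medskip

For the converse, we need to understand the smooth models over $Y$ on which
$E_Z$ has not yet become a divisor. The next result is related to Danilov's
theorem on projective birational morphisms with 1-dimensional fibers
\cite{Dan}. Here we assume neither properness nor a bound on the fibers.

\begin{prop}\label{local.prop}
Let $h:Y'\to Y$ be a birational morphism of smooth varieties and
$Z\subset Y$ an irreducible subvariety of codimension 3. Assume that $E_Z$
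has a center $\Gamma$ on $Y'$. Then one of the following holds.
\begin{enumerate}
\item $\Gamma$ is a divisor.
\item $h$ is a local isomorphism at the generic point of $\Gamma$.
\item There is a prime divisor $F\supset\Gamma$ such that the closure $C$ of
$h(F)$ has codimension 2 and is smooth at the generic point of $Z$.
\end{enumerate}
\end{prop}

Proof. Assume that (1) and (2) fail. Set $v:=\mult_Z$, $R:=\OO_{Z,Y}$ and
$R':=\OO_{\Gamma,Y'}$. Let $\m\subset R$ be the maximal ideal. The valuation
ring of $v$ dominates $R'$, and $R'$ dominates $R$.

\medskip

{\it Step \ref{local.prop}.i.} Finding $F$.

\medskip

Let $J\in R'$ be the Jacobian determinant of $h$. A birational morphism is a
local isomorphism wherever it is \'etale. So $J$ is not a unit and
$v(J)\geq 1$. By (\ref{discr.say}),
$$
2=a(E_Z,Y)=a(E_Z,Y')+v(J)\geq(\codim_{Y'}\Gamma-1)+v(J).
$$
Therefore $\codim_{Y'}\Gamma=2$ and $v(J)=1$. In particular, $J$ is not in
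the square of the maximal ideal of $R'$, so it is a local equation of a prime
divisor $F\supset\Gamma$. Since $a(F,Y)=1$, (\ref{discr.say}.2) shows that
the center $C\supset Z$ of $F$ has codimension 2 and that $F=E_C$.

Let $P\subset R$ be the prime ideal of $C$ and $L\subset\m/\m^2$ its image.
If $\dim L\geq 2$, then $P$ contains two members of a regular system of
parameters. These generate a prime ideal of height 2, which must be $P$.
Then $R/P$ is regular and (3) holds.

It remains to exclude the case $\dim L\leq 1$. In this case choose regular
parameters $x_1,x_2,x_3$ of $R$ such that $L$ is contained in the span of $x_1$.

\medskip

{\it Step \ref{local.prop}.ii.} Factoring the units of $R'$.

\medskip

Let $f\in R'$ be a unit. Since $R$ is factorial and has the same quotient
field as $R'$, we can write
$$
f=f_0\textstyle{\prod_i}q_i^{n_i},
$$
where $f_0\in R$ is a unit, the $q_i\in R$ are pairwise non-associate primes
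and the $n_i$ are nonzero integers.

Suppose that $q_i$ vanishes on a prime divisor $D\neq F$ containing $\Gamma$.
As $J$ does not vanish on $D$, the morphism $h$ is a local isomorphism at the
generic point of $D$. So $v_D$ is the $q_i$-adic valuation, and
$v_D(f)=n_i\neq 0$. This is impossible since $f$ is a unit of $R'$.

Thus $q_i$ is the product of $J^{e_i}$ and a unit of $R'$, for some
$e_i\geq 1$. Applying $v_F$ and $v$ gives
$$
\mult_Cq_i=e_i=\mult_Zq_i.
\eqno{(\ref{local.prop}.4)}
$$

\medskip

{\it Step \ref{local.prop}.iii.} Comparing the residue fields.

\medskip

Extend $x_1,x_2,x_3$ to local coordinates at a general point of $Z$. This
gives derivations $\partial_1,\partial_2,\partial_3$ of $R$ with
$\partial_jx_l=\delta_{jl}$. They induce the usual partial derivatives on
$\bigoplus_r\m^r/\m^{r+1}=k(Z)[x_1,x_2,x_3]$.

A derivation lowers $\mult_C$ by at most 1. So, by (\ref{local.prop}.4), all
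derivatives of $q_i$ of order $e_i-1$ are in $P$. The initial form of $q_i$
has degree $e_i$, and we have just shown that its partial derivatives of
order $e_i-1$ lie in $L$. Since the characteristic is 0, this form does not
involve $x_2$ or $x_3$. So it equals $c_ix_1^{e_i}$ for some $c_i\in k(Z)^*$.

Next, $\sum_in_ie_i=v(f)=0$, hence
$$
f=f_0\textstyle{\prod_i}\bigl(q_i/x_1^{e_i}\bigr)^{n_i}.
$$
The image of $f$ in the residue field of $v$ is therefore
$\bar f_0\prod_ic_i^{n_i}\in k(Z)$. As $f$ was an arbitrary unit of $R'$, we
conclude that $k(\Gamma)=k(Z)$. This contradicts
$\dim\Gamma=\dim Z+1$. \qed

\medskip

An arbitrary divisorial resolution need not dominate $Y$. Either of the
assumptions (3) and (4) below ensures that it does so at the center of $E_Z$.
The device of lifting to a blow-up by means of a function of order 1, and then
comparing discrepancies, comes from \cite{dF,JK}.

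\begin{thm}\label{suff.thm}
Let $g:Y\to X$ be a partial resolution and $Z\subset W_Y$ an irreducible
subvariety of codimension 3 in $Y$, such that $Y$ is smooth at the generic
point of $Z$. Assume that
\begin{enumerate}
\item $Z$ lies in an irreducible component of $W_Y$ of codimension 2, and
\item no irreducible subvariety $Z\subsetneq Z'\subset W_Y$ is smooth at the
generic point of $Z$.
\end{enumerate}
Assume in addition one of the following.
\begin{enumerate}\setcounter{enumi}{2}
\item The fibers of $g$ contain no rational curves.
\item There is an ideal sheaf $I\subset\OO_X$, vanishing on $\sing X$, such
that $\mult_Z(I\cdot\OO_Y)=1$ and the birational map
$B_IX\dashrightarrow Y$ from the blow-up of $I$ is a morphism.
\end{enumerate}
Then $E_Z$ is divisorially essential, but not essential.
\end{thm}

Proof. By (\ref{keep.say}.1), some resolution of $X$ is isomorphic to $Y$
over the generic point of $Z$. So $E_Z$ is not essential by (1).

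Let $Y'\to X$ be a divisorial resolution, $\Gamma\subset Y'$ the center of
$E_Z$ and $h:Y'\dashrightarrow Y$ the induced birational map. We claim that
$h$ is defined at the generic point of $\Gamma$.

Assume (3). If $h$ is not a morphism then, by Abhyankar's lemma
\cite[1.3]{KM}, the closure of its graph contains a rational curve lying over
a point of $Y'$. This curve embeds into a fiber of $g$, which is impossible.

Assume (4). Since $Y'\to X$ is divisorial, $\Gamma$ lies in a prime divisor
$D\subset W_{Y'}$. Let $\delta\in R':=\OO_{\Gamma,Y'}$ be its equation. Then
$I\cdot R'\subset(\delta)$. By assumption there is an $f\in I\cdot R'$ with
$v_{E_Z}(f)=1$. Since $v_{E_Z}(\delta)\geq 1$, the quotient $f/\delta\in R'$
has value 0, so it is a unit. Thus $I\cdot R'=(\delta)$ is invertible.
Near the generic point of $\Gamma$, the map $Y'\to X$ therefore lifts to
$B_IX$, and then to $Y$. This proves the claim.

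The generic point of $\Gamma$ maps to the generic point of $Z$, and we apply
(\ref{local.prop}) to suitable neighborhoods of these points. In case
(\ref{local.prop}.2), $W_{Y'}$ would have an irreducible component of
codimension 2 by (1). In case (\ref{local.prop}.3) we would have
$C\subset W_Y$, since $h$ is an isomorphism over $X\setminus\sing X$, and
this contradicts (2). Hence $\Gamma$ is a divisor. \qed

\begin{cor}\label{count.cor}
Let $Y\to X$ be a resolution such that $W:=W_Y$ is irreducible of
codimension 2. Assume that $\sing W$ is the disjoint union of smooth,
irreducible subvarieties $Z_1,\dots,Z_m$ of codimension 3 in $Y$, and that
(\ref{suff.thm}.4) holds for each $Z_i$.

Then $E_W$ is the only essential divisor over $X$, and the divisorially
essential divisors are $E_W,E_{Z_1},\dots,E_{Z_m}$.
\end{cor}

Proof. Let $E$ be divisorially essential with center $Z\subset Y$. If
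$Z\neq W$, then (\ref{nec.prop}.2) shows first that $Z\subset\sing W$, and
then that $Z$ is one of the $Z_i$. So $E$ is on our list by
(\ref{nec.prop}.3).

The only irreducible subvariety of $W$ strictly containing $Z_i$ is $W$,
which is singular along $Z_i$. By (\ref{suff.thm}), the $E_{Z_i}$ are
divisorially essential but not essential. By Nash's theorem there is an
essential divisor, and it can only be $E_W$. \qed

\begin{say}[Proof of (\ref{hyp.thm})]
Set $C:=(\phi=0)\subset\A^2$. At a singular point of $X$ we have
$x=y=2z+\phi=0$, and then the equation gives $z=0$. So $\sing X\cong C$ is
defined by the ideal
$$
I:=(x,\ z,\ z+\phi,\ y).
$$
In particular, $X$ is normal.

We resolve $X$ as for the ordinary 3-fold node. Let $Y\subset X\times\PP^1$
be the closure of the graph of
$$
\lambda:=x/z=(z+\phi)/y.
$$
Wherever $I$ becomes invertible, it is locally generated by one of the four
listed generators. Thus $\lambda$ defines a morphism $B_IX\to\PP^1$. It
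follows that $g:Y\to X$ is an isomorphism over $X\setminus\sing X$ and that
$B_IX\dashrightarrow Y$ is a morphism.

Set $\mu:=1/\lambda$. Then $Y$ is covered by two copies of $\A^4$:
$$
\begin{array}{lll}
(\lambda,y,u,w):\quad & z=\lambda y-\phi,\ \ x=\lambda z,\quad
 & I\cdot\OO_Y=(y,\phi),\\[1ex]
(\mu,x,u,w):\quad & z=\mu x,\ \ y=\mu(z+\phi),\quad
 & I\cdot\OO_Y=(x,\phi).
\end{array}
$$
So $g$ is a resolution and $W_Y\cong C\times\PP^1$ has codimension 2. The
singular set of $W_Y$ consists of the $m$ curves $Z_i:=\{p_i\}\times\PP^1$,
where $p_i\in\sing C$. On the first chart $y$ has multiplicity 1 along each
$Z_i$. Hence (\ref{count.cor}) applies and gives both counts.

Finally, $K_X$ is Cartier and $g$ contracts no divisors, so $K_Y=g^*K_X$.
Every exceptional divisor over $X$ is also exceptional over the smooth
variety $Y$, and has the same discrepancy there. Thus $X$ is terminal. \qed
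\end{say}

To get isolated singularities we start with a projective hypersurface $W$ and
build around it a variety in which $W$ can be contracted. As in \cite{AK} and
in the last proof of \cite{Kol}, a general hypersurface containing $W$ can be
smooth at singular points of $W$.

\begin{say}[Contracting a hypersurface]\label{contr.say}
Fix $n\geq 3$ and let $T$ be the total space of
$\OO_{\PP^{n-1}}(-1)^{\oplus 2}$. We use homogeneous coordinates
$x_1,\dots,x_n$ of degree 1 and fiber coordinates $t_1,t_2$ of degree $-1$.
The functions $t_ix_j$, together with the projection, give a closed embedding
$T\hookrightarrow\A^{2n}\times\PP^{n-1}$. So $T\to\A^{2n}$ is projective. It
contracts the zero section and is an embedding on its complement.

Let $s_0(x)$ be an irreducible form of degree $d$, and let $s_1(x),s_2(x)$ be
general forms of degree $d+1$. Set
$$
Y:=(s_0+t_1s_1+t_2s_2=0)\subset T
\quad\mbox{and}\quad
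W:=(t_1=t_2=s_0=0)\subset Y.
$$
The equation of $Y$ has degree 1 in the $t_i$ and coprime coefficients. So
$Y$ is a variety of dimension $n$, and $W$ is irreducible of codimension 2.

Assume that $Y$ is normal and that $Y\setminus W$ is smooth. Let $g:Y\to X$
be the Stein factorization of $Y\to\A^{2n}$. Then $X$ is normal and affine,
$g$ contracts $W$ to a point, and $g$ is an isomorphism elsewhere. The point
$g(W)$ is singular since $W$ is not a divisor \cite[2.63]{KM}. Thus $g$ is a
partial resolution and $W_Y=W$.

We claim that $I:=(t_ix_j)\subset\OO_X$ satisfies (\ref{suff.thm}.4) for
every $Z\subset W$ at whose generic point $Y$ is smooth. Indeed,
$I\cdot\OO_Y=(t_1,t_2)$. The elements $t_1,t_2$ are part of a regular system
of parameters of $\OO_{Z,T}$, and $Y$ is a smooth hypersurface there, so at
least one of them has multiplicity 1 in $\OO_{Z,Y}$. On the chart of $B_IX$
where $t_ix_j$ generates $I$, the ratios $x_l/x_j=(t_ix_l)/(t_ix_j)$ are
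regular. So $B_IX$ maps to $\PP^{n-1}$, and hence to
$Y\subset X\times\PP^{n-1}$.
\end{say}

\begin{say}[Proof of (\ref{isol.thm})]
We use the construction (\ref{contr.say}).

For (\ref{isol.thm}.1), take $n=3$ and let $s_0$ be the equation of the given
curve. By Bertini's theorem, $Y$ is smooth outside $W$. It is smooth at the
smooth points of $W$, and also at the singular ones since $s_1$ does not
vanish there. So $g$ is a resolution and (\ref{count.cor}) applies.

For $n\geq 4$, set $d:=\max\{3,n-2\}$ and
$$
s_0:=ax_1^2+bx_1x_2+cx_2^2,
$$
where $a,b,c$ are general forms of degree $d-2$. This is irreducible, since
its specialization $x_1^2x_3^{d-2}+x_2^{d-1}x_4$ is. As $a,b,c,s_1,s_2$ vary,
$Y$ moves in a linear system with base locus
$$
Z:=(t_1=t_2=x_1=x_2=0)\cong\PP^{n-3}.
$$
Bertini's theorem and the equation of $Y$ give
$$
\sing Y=Z\cap(s_1=s_2=0).
$$
So $Y$ is normal, smooth outside $W$, and smooth at the generic point of $Z$.
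Furthermore, $Z$ is a divisor in $W$ along which $W$ is singular. By
(\ref{suff.thm}), $E_Z$ is divisorially essential but not essential. It
remains to describe the singularity of $X$.

If $n=4$, then $Z$ is a line, $Y$ is smooth and $d=3$. For $i>0$ and
$r\geq-3$ we have
$$
H^i\bigl(T,\OO_T(r)\bigr)=
\textstyle{\bigoplus_{j\geq 0}}
H^i\bigl(\PP^3,\OO_{\PP^3}(r+j)\bigr)^{\oplus(j+1)}=0.
$$
The sequence $0\to\OO_T(-3)\to\OO_T\to\OO_Y\to 0$ now shows that
$H^i(Y,\OO_Y)=0$ for $i>0$. Since $X$ is affine, its singularity is rational.

If $n\geq 5$, then $\omega_T\cong\OO_T(2-n)$ and $d=n-2$, so $K_Y\sim 0$. As
$g$ contracts no divisors, $K_X\sim 0$ and it is enough to prove that $Y$ is
terminal. Then $X$ is terminal, hence Cohen--Macaulay \cite[5.22]{KM}, and so
Gorenstein.

Work near a point $p\in\sing Y$, on a chart $x_j=1$. Since $s_1,s_2$ are
general, $t_1,t_2,s_1,s_2,x_1,x_2$ are part of a local coordinate system on
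$T$. The Cartier divisor $S:=(t_1=s_1)\subset Y$ contains $\sing Y$. It is a
hypersurface whose equation has quadratic part
$$
t_1^2+t_2s_2+a(p)x_1^2+b(p)x_1x_2+c(p)x_2^2,
$$
of rank $\geq 3$. A general surface section of $S$ through $p$ thus has an
$A_1$ singularity. Therefore $S$ has rational singularities near $p$
\cite[5.42]{KM}, and these are canonical since $S$ is Gorenstein
\cite[5.24]{KM}. By inversion of adjunction \cite[5.50]{KM}, $(Y,S)$ is
purely log terminal near $p$. Its discrepancies are integers, so
$a(E,Y,S)\geq 0$ for every exceptional $E$. If the center of $E$ lies in
$\sing Y$, then
$$
a(E,Y)=a(E,Y,S)+v_E(S)\geq 1.
$$
For the other exceptional divisors, $a(E,Y)\geq 1$ by (\ref{discr.say}.2).
\qed
\end{say}

The 3-folds in (\ref{isol.thm}.1) have resolutions for which $W_Y$ is a
singular curve. Such a curve cannot be an irreducible component of $W_Y$ if
$X$ is Cohen--Macaulay, even if the singularities of $X$ are neither isolated
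nor rational.

\begin{prop}\label{curve.prop}
Let $g:Y\to X$ be a resolution of a normal, Cohen--Macaulay 3-fold. Then
every 1-dimensional irreducible component $C$ of $W_Y$ is isomorphic to $\PP^1$.
\end{prop}

Proof. By Zariski's main theorem, no point of $W_Y$ is isolated in its fiber.
So $C$ is a proper curve lying over a point $x\in X$. We may assume that $X$
is affine. Set $\Sigma:=\sing X$.

Let $D$ be the union of the other irreducible components of $W_Y$. The set
$C\cap D$ is finite and $\omega_Y$ has depth 3 at closed points, so
$H^2_{C\cap D}(Y,\omega_Y)=0$. By the Mayer--Vietoris sequence, the composite
$$
H^2_C(Y,\omega_Y)\to H^2_{g^{-1}(x)}(Y,\omega_Y)\to H^2_{W_Y}(Y,\omega_Y)
\eqno{(\ref{curve.prop}.1)}
$$
is injective. By Grauert--Riemenschneider vanishing \cite[2.68]{KM}, its
second arrow is the top row of the commutative diagram
$$
\begin{array}{ccc}
H^2_x(X,g_*\omega_Y)&\longrightarrow&H^2_{\Sigma}(X,g_*\omega_Y)\\
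\downarrow&&\downarrow\\
H^2_x(X,\omega_X)&\longrightarrow&H^2_{\Sigma}(X,\omega_X).
\end{array}
$$
The sheaf $Q:=\omega_X/g_*\omega_Y$ is supported on $\Sigma$, hence
$H^1_{\Sigma}(X,Q)=H^1(X,Q)=0$. So the right vertical arrow is injective.
Since $X$ is Cohen--Macaulay, $\omega_X$ has depth 3 at $x$ and
$H^2_x(X,\omega_X)=0$. Thus the top row is the zero map, and
(\ref{curve.prop}.1) gives $H^2_C(Y,\omega_Y)=0$.

The local cohomology sheaves ${\mathcal H}^i_C(\omega_Y)$ vanish for $i<2$.
Therefore
$$
\omega_C={\mathcal Ext}^2(\OO_C,\omega_Y)
={\mathcal Hom}\bigl(\OO_C,{\mathcal H}^2_C(\omega_Y)\bigr)
\subset{\mathcal H}^2_C(\omega_Y),
$$
and $H^0(C,\omega_C)\subset H^2_C(Y,\omega_Y)=0$. So the integral curve $C$
has arithmetic genus 0, and $C\cong\PP^1$. \qed

\begin{say}[Proof of (\ref{cm.thm})]
Let $E$ be divisorially essential, and suppose that its center $Z$ on some
resolution $Y$ is not an irreducible component of $W_Y$. By
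(\ref{nec.prop}.1), $Z$ is a point of a 1-dimensional irreducible component
of $W_Y$. This component is smooth by (\ref{curve.prop}), contradicting
(\ref{nec.prop}.2). \qed
\end{say}

The terminal 4-folds of (\ref{hyp.thm}) have non-isolated singularities,
while the isolated terminal examples of (\ref{isol.thm}) start in dimension 5.
We do not know what happens in the remaining case.

\begin{prob}
Is every divisorially essential divisor over an isolated, terminal 4-fold
singularity essential?
\end{prob}

\end{document}
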